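\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\vol{{\rm vol}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Local Gravitational Landau Levels and a Universal Particle Fraction in the Chiral Anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The charge created by the gravitational chiral anomaly is shared between particles that cross the Fermi level and the spectral asymmetry of the vacuum. Stone, Howland and Kim found that the particles' share is small in a homogeneous space with a solvable spectrum. We determine this share without assuming any symmetry. When an arbitrary closed three-dimensional space is stretched by a large factor $b$ along an arbitrary unit vector field, we prove that the spectral flow is $b^4$ times an explicit local integral, with error $O(b^{7/2})$. The same integral controls the anomaly. Whenever it is non-zero, the particles carry a fraction of the charge that tends to the universal value $0.07557\ldots$. We also treat weak periodic gravitational waves, for which Kamada and Kume's conjecture of inefficient level crossing can be proved. A circularly polarized wave of small amplitude $A$ gives the fraction $A^4/16$.
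\end{abstract}

\section{Introduction}
\label{SEC:intro}

The number current of a right-handed Weyl fermion is not conserved in curved space-time \cite{kimura,salam}. Suppose that space is a closed, connected, oriented three-manifold $\Sigma$ with a spin structure, and that the metric $-dt^2+g(t)$ is static at early and late times. With the orientation $dt\wedge\vol$, the total charge changes by
\be
\Delta Q=-\frac1{192\pi^2}\int_{{\mathbb R}\times\Sigma}{\rm tr}\,(R\wedge R).
\label{EQ:anomaly}
\ee

In uniform electric and magnetic fields the corresponding charge consists entirely of particles, which leave the Dirac sea through the lowest Landau level \cite{nielsen}. In general some of it stays in the vacuum. Let $H$ be the instantaneous Weyl Hamiltonian and $\eta_H$ its eta invariant. Let $N$ be the spectral flow, {\it i.e.}\ the net number of eigenvalues that pass from negative to non-negative values. The Atiyah-Patodi-Singer theorem \cite{APS} says that
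\be
\Delta Q=N+\Delta Q_{\rm vac},\qquad Q_{\rm vac}=-\tfrac12(\eta_H+\dim\ker H).
\label{EQ:APS}
\ee
Each term depends only on the initial and final metrics. B\"ar and Strohmaier \cite{BS1,BS2} showed that $N$ is the number of particles minus antiparticles created, however rapidly the metric varies in between.

The index theorem fixes the sum in (\ref{EQ:APS}), but not the separate terms. To our knowledge, large numbers of crossings have been compared with the anomaly only in spaces where $H$ can be diagonalized. Gibbons \cite{gibbons} used Hitchin's spectrum of the squashed three-sphere \cite{hitchin}. The spectrum and eta invariant of Heisenberg manifolds were obtained in \cite{ammann,gornet}. Stone, Howland and Kim \cite{SHK} interpreted the Heisenberg eigenstates as gravitational Landau levels, and their estimate of the number of crossings gives $N/\Delta Q\approx48/635$. Kamada and Kume \cite{KK} then pointed out that the division matters for gravitational leptogenesis \cite{alexander}, because vacuum charge might not be converted into baryons. Assuming a Landau-like dispersion relation, they conjectured that level crossing is also inefficient in weak parity-violating spin-2 fields.

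In this paper we dispense with the solvable spectrum. Our main result is that the ratio found in \cite{SHK} is a universal constant. It governs the large stretching of any geometry along any vector field, provided only that the leading term of the anomaly does not vanish. We also find the leading term of $N$ for weak periodic waves, and so prove the conjecture of \cite{KK} for these backgrounds.

There is related work in the mathematical literature. Asymptotic spectral flow is understood for a large gauge field on a fixed geometry \cite{taubes,tsai,dai}, where the eta invariant is of lower order than the flow. Here the two are of the same order. For contact manifolds our limit is the sub-Riemannian limit, in which the eta invariant of the signature operator has been studied \cite{BHR,albin}. That operator has a kernel of constant dimension, and hence no level crossings. Finally, B\"ar \cite{baer} proved that every closed spin three-manifold has some metric with a Dirac zero mode. We obtain a counting law for such modes along explicit families of metrics.

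Section \ref{SEC:landau} describes the stretched geometries and states the counting law. Section \ref{SEC:vacuum} compares it with the anomaly, and section \ref{SEC:weak} deals with weak waves. The proofs are in the appendices. Appendix \ref{APP:frame} contains the moving-frame calculations, appendix \ref{APP:flow} proves the counting law, and appendix \ref{APP:weak} proves the weak-field results.

\section{Local gravitational Landau levels}
\label{SEC:landau}

Choose any smooth metric $g$ on $\Sigma$ and any smooth one-form $\theta$ of unit length. Stretching by a factor $b\ge1$ in the direction of $\theta$ gives
\be
g_b=g+(b^2-1)\,\theta\otimes\theta .
\label{EQ:metric}
\ee
We define the {\it twist\/} $B$, a function on $\Sigma$, by
\be
\theta\wedge d\theta=-B\,\vol,
\ee
where $\vol$ is the volume form of $g$. If $X_1,X_2,X_3$ is a local oriented $g$-orthonormal frame with $X_3$ dual to $\theta$, then $B=\theta([X_1,X_2])$. The twist may vanish or change sign. The vector field $X_3$ need not be Killing, and its orbits need not close. The geometry of \cite{SHK} is the special case $g=dx^2+dy^2+\theta^2$, $\theta=dz-x\,dy$, in which $B=1$ and our $b$ is their $b/a$.

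\subsection{Weyl Hamiltonian of a stretched space}

Put $\epsilon=1/b$ and $D=H(g_b)/b$. This is the Weyl Hamiltonian of the metric $b^2g_b$, which has volume form $b^4\vol$ and orthonormal frame
\be
E_1=\epsilon X_1,\qquad E_2=\epsilon X_2,\qquad E_3=\epsilon^2X_3 .
\label{EQ:frame}
\ee
In section \ref{SUB:spin} we find
\be
D=-\tfrac14B+\epsilon D_\perp+\epsilon^2D_\parallel .
\label{EQ:D}
\ee
The symmetric operators $D_\perp$ and $D_\parallel$ do not depend on $b$. Their derivative terms are $-i(\sigma_1X_1+\sigma_2X_2)$ and $-i\sigma_3X_3$.

As $\epsilon\to0$ the only commutator of the frame that survives is $[E_1,E_2]=BE_3$. Near each point, therefore, $D$ resembles the Heisenberg-group operator
\be
D_0=-i\left\{\sigma_1\partial_x+\sigma_2(\partial_y+Bx\partial_z)+\sigma_3\partial_z\right\}-\tfrac14B
\label{EQ:D0}
\ee
on ${\mathbb R}^3$, with $B$ frozen at its local value. For $B>0$ and $z$-momentum $\pm p$, $p>0$, the energies of $D_0$ are the Landau levels of \cite{ammann,SHK},
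\be
\lambda_0(p)=-\frac B4-p,\qquad
\lambda_{k,\pm}(p)=-\frac B4\pm\sqrt{p^2+2kBp},\quad k\ge1 .
\label{EQ:levels}
\ee
Counting both signs of the momentum, each branch has $Bp\,dp/2\pi^2$ states per unit volume. Reversing the sign of $B$ reverses all the energies.

\subsection{The number of level crossings}

The branch $\lambda_{k,+}$ lies below zero for $p<Bc_k$, where $c_k=\sqrt{k^2+1/16}-k$. It thus has $B^3c_k^2/4\pi^2$ submerged states per unit volume. We write
\be
S=\sum_{k=1}^\infty c_k^2 ,
\ee
which is the sum estimated as $1/635$ in \cite{SHK}.

It is natural to guess that $N$ is obtained by integrating this local count. The guess cannot be justified level by level. The momentum $p$ is not conserved, and the mean spacing of the eigenvalues of $D$ is of order $b^{-4}$, while the neglected terms are at least of order $b^{-1}$. In appendix \ref{APP:flow} we express $N$ in terms of traces and prove that the guess is nevertheless correct.

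\medskip\noindent{\bf Result 1.} {\it For every $\Sigma$, spin structure, $g$ and $\theta$, the spectral flow from $g$ to $g_b$ is}
\be
N=-\frac{S}{4\pi^2}\,b^4\int_\Sigma B^3\,\vol+O(b^{7/2}),\qquad b\to\infty .
\label{EQ:main}
\ee

In general $N$ is a difference between upward and downward crossings. If $B$ has no zeros, so that $\theta$ is a contact form, there is eventually no cancellation. This is shown in section \ref{SUB:direction}.

\medskip\noindent{\bf Result 2.} {\it If $B$ is nowhere zero, there is a $b_0$ beyond which every level that reaches zero crosses it with non-zero slope, of sign $-\sgn B$. Consequently}
\be
\sum_{b_0\le b'\le b}\dim\ker H(g_{b'})=\frac{S}{4\pi^2}\,b^4\int_\Sigma|B|^3\,\vol+O(b^{7/2}).
\label{EQ:zero-modes}
\ee
Contact forms exist on every closed oriented three-manifold \cite{martinet}, so this places no restriction on the topology.

\section{Vacuum charge and the universal fraction}
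\label{SEC:vacuum}

The anomaly is a local quantity and is much easier to evaluate than $N$. Section \ref{SUB:anomaly} gives
\be
\Delta Q=-\frac{b^4}{192\pi^2}\int_\Sigma B^3\,\vol+O(b^2).
\label{EQ:DeltaQ}
\ee
The geometry enters (\ref{EQ:main}) and (\ref{EQ:DeltaQ}) through the same integral. If $\int B^3\,\vol\ne0$, it follows that
\be
\frac N{\Delta Q}=\kappa+O(b^{-1/2}),\qquad \kappa=48S .
\label{EQ:fraction}
\ee
Expanding the square root in $c_k$ and summing over $k$ gives an alternating series,
\be
\kappa=\frac{\pi^2}{128}-\frac{\pi^4}{61440}+\frac{\pi^6}{16515072}-\cdots=0.07557\ldots .
\ee
The remaining $92.4\%$ of the charge is in the vacuum. Indeed (\ref{EQ:APS}) now determines the eta invariant of $g_b$:
\be
\eta_H+\dim\ker H=\frac{1-\kappa}{96\pi^2}\,b^4\int_\Sigma B^3\,\vol+O(b^{7/2}).
\ee
Replacing the initial metric by any other fixed metric changes $N$ and $\Delta Q$ by constants, so (\ref{EQ:fraction}) is unaffected.

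The three-sphere provides a check. Stretching the unit sphere along its Hopf fibres gives $|B|=2$, and (\ref{EQ:main}) predicts $|N|\sim4Sb^4$. In Hitchin's spectrum \cite{hitchin} the level labelled by positive integers $(j,k)$ has multiplicity $j+k$, and it has crossed zero when $4jkb^2+(j-k)^2<b^4/4$. For fixed $k$ and large $b$ this means $j\lesssim2b^2c_k$. These levels and their partners under $j\leftrightarrow k$ contain about $4b^4c_k^2$ states, as predicted.

\section{Weak gravitational waves}
\label{SEC:weak}

We now let $\Sigma$ be a cubic torus of side $L$ with any spin structure. The metric starts as $\delta_{jk}$ and ends as $\delta_{jk}+h_{jk}$, where $h$ is smooth, transverse and traceless. We write $(\curl h)_{aj}=\varepsilon_{jkl}\partial_kh_{al}$. A dot denotes contraction of both indices, and $\langle\cdots\rangle$ denotes a spatial average.

The anomaly is quadratic in $h$. Apart from a bounded term, the spectral flow is at most of sixth order.

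\medskip\noindent{\bf Result 3.} {\it There are absolute constants $A_0,C>0$ such that, if $\sup|h|\le A_0$,}
\be
|N|\le C\left(1+\int|h|^3|\nabla h|^3\,d^3x\right).
\label{EQ:bound}
\ee
{\it Suppose further that $h=Af$, where $f$ is a fixed profile with period $1$ in each coordinate, and that $L$ is an integer with $L\ge A^{-3}$. Then, as $A\to0^+$,}
\begin{align}
\frac N{L^3}&=\frac1{6\pi^2}\left(\frac{\langle h\cdot\curl h\rangle}{16}\right)^3+O(A^7),
\label{EQ:weakN}\\
\frac{\Delta Q}{L^3}&=\frac{\langle\curl h\cdot\curl\curl h\rangle}{384\pi^2}+O(A^3).
\label{EQ:weakQ}
\end{align}

Equation (\ref{EQ:weakQ}) is the usual weak-field anomaly. The quantity $\langle h\cdot\curl h\rangle/16$ is the shift of the zero eigenvalue on a torus found by Downes, Levitin and Vassiliev \cite{DLV}. The content of (\ref{EQ:weakN}) is that this shift acts as a uniform chemical potential, and that nothing else contributes at this order. Thus $N/\Delta Q=O(A^4)$ for every profile whose quadratic anomaly is non-zero.

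For a wave with $\curl h=\pm qh$, $q\neq0$, the wavenumber cancels from the ratio:
\be
\frac N{\Delta Q}=\frac{\langle h\cdot h\rangle^2}{64}+O(A^5).
\ee
The circularly polarized wave
\be
h_{11}=-h_{22}=A\cos qz,\qquad h_{12}=h_{21}=A\sin qz
\label{EQ:wave}
\ee
has $\langle h\cdot h\rangle=2A^2$, so its fraction is $A^4/16+O(A^5)$.

This example joins our two regimes. Stretching flat space along $\theta=\cos(qz/2)\,dx+\sin(qz/2)\,dy$ produces exactly (\ref{EQ:wave}), after a constant rescaling of $x$ and $y$, with $A=(b^2-1)/(b^2+1)$. The twist is $B=q/2$. The particle fraction therefore begins as $A^4/16$ and tends to $\kappa$ as $A\to1$.

The particles need not even have the sign of the anomaly. Take $h=h_1+h_2$ with $\curl h_1=qh_1$, $\curl h_2=-2qh_2$ and $\langle h_1\cdot h_1\rangle=4\langle h_2\cdot h_2\rangle$, where $q>0$. For small amplitude, (\ref{EQ:weakN}) and (\ref{EQ:weakQ}) give $N>0>\Delta Q$.

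\section{Discussion}

The Landau levels of \cite{SHK} describe more than one solvable model. A strongly stretched space is locally a Heisenberg group wherever its twist is non-zero, and the leading spectral flow is the sum of the local contributions. This is why $\kappa$ is independent of the topology, the spin structure, the unstretched metric and the flow lines of the stretching.

We do not claim that the exponent $7/2$ is optimal, and when $\int B^3\,\vol=0$ our estimates do not determine the ratio. The backgrounds are prescribed and need not solve the Einstein equations. Also, $N$ is a net number, so it does not count particle-antiparticle pairs.

For leptogenesis, Result 3 shows that the integrated anomaly of a weak periodic wave exceeds the net number of created particles by at least four inverse powers of the amplitude. Whether interactions can later release the vacuum charge is a separate question, which a free-field calculation does not answer.

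\appendix

\section{Moving-frame calculations}
\label{APP:frame}

\subsection{Spin connection}
\label{SUB:spin}

For an oriented orthonormal frame with $[E_j,E_k]=c_{jk}^lE_l$, the Levi-Civita connection forms are
\be
\omega_{jk}(E_l)=g(E_j,\nabla_{E_l}E_k)=\tfrac12(c_{lk}^j+c_{jk}^l+c_{jl}^k).
\label{EQ:koszul}
\ee
Multiplying out the Pauli matrices in $H=-i\sigma_l(E_l+\frac14\omega_{jk}(E_l)\sigma_j\sigma_k)$ gives
\be
H=-i\sigma_l\left(E_l+\tfrac12\dv E_l\right)+\mu,\qquad
\mu=-\tfrac14(c_{12}^3+c_{23}^1+c_{31}^2).
\label{EQ:H}
\ee

For the frame (\ref{EQ:frame}) we have $c_{12}^3=B$. With $j,k\in\{1,2\}$, the functions $c_{12}^j$ and $c_{3j}^3$ are proportional to $\epsilon$, and the $c_{3j}^k$ are proportional to $\epsilon^2$. Divergences may be computed with $\vol$, because the volume form changes by a constant factor. Changes of the local frame $X_j$ do not involve $b$, so the spinor bundles for different $b$ are identified. This proves (\ref{EQ:D}). We shall also need
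\be
W=-b\,\partial_bD=\epsilon D_\perp+2\epsilon^2D_\parallel .
\ee

For integer $s$ put $\|\psi\|_s=\|(1+D^2)^{s/2}\psi\|$. The $c_{jk}^l$ and all their frame derivatives are bounded uniformly in $\epsilon\le1$, and hence so are the curvature and its covariant derivatives. The Lichnerowicz formula $D^2=\nabla^*\nabla+\frac14R$ and integration by parts then show that, for $s\ge0$, the norm $\|\psi\|_s$ is equivalent to $\sum_{j\le s}\|\nabla^j\psi\|$ with constants independent of $\epsilon$. Within the domain of a frame, the $E_j$ may be used in place of $\nabla$. In particular $\|W\psi\|\le C\|\psi\|_1$.

\subsection{The anomaly integral}
\label{SUB:anomaly}

Write $(w_1,w_2,w_3)=(\omega_{23},\omega_{31},\omega_{12})$. The space-time connection agrees with the spatial one where the metric is static. By Chern-Weil theory we may therefore evaluate (\ref{EQ:anomaly}) with the time-dependent spatial connection, whose curvature is $dt\wedge\dot\omega+d\omega+\omega\wedge\omega$. The result is
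\be
\Delta Q=\frac1{48\pi^2}\int dt\int_\Sigma\Big\{\sum_j\dot w_j\wedge dw_j-\partial_t(w_1\wedge w_2\wedge w_3)\Big\}.
\label{EQ:CS}
\ee
The expression in braces is unchanged by time-independent changes of frame.

The $w_j$ are the same for $g_b$ and $b^2g_b$. Let $\vartheta^1,\vartheta^2,\theta$ be dual to the $X_j$. Equation (\ref{EQ:koszul}) gives
\be
w_3=\tfrac12b^2B\theta+O(1),\qquad
w_j=b\left(-\tfrac12B\vartheta^j+\alpha_j\theta\right)+O(b^{-1}),\quad j=1,2,
\ee
where the $\alpha_j$ are functions independent of $b$. These expressions are Laurent polynomials in $b$ and can be differentiated termwise. Use $b$ as the time. Then $\dot w_3\wedge dw_3$ and $-\partial_b(w_1\wedge w_2\wedge w_3)$ each equal $-\frac12b^3B^3\vol+O(b)$, and the other terms are $O(b)$. Integration gives (\ref{EQ:DeltaQ}).

\subsection{Direction of the crossings}
\label{SUB:direction}

On the fixed space $L^2(\vol)$ the operators $D$ form an analytic self-adjoint family with common domain and compact resolvent. Their eigenvalues and eigenvectors can therefore be chosen analytic in $b$ \cite[Theorem VII.3.9]{kato}. For a normalized eigenvector,
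\be
b\,\frac{d\lambda}{db}=-\langle\psi,W\psi\rangle .
\label{EQ:HF}
\ee

Suppose that $B>0$ and $D\psi=0$. Then $W\psi=\frac14B\psi+\epsilon^2D_\parallel\psi$. Substituting $\psi=4B^{-1}(\epsilon D_\perp+\epsilon^2D_\parallel)\psi$ on one side of $\langle\psi,D_\parallel\psi\rangle$ and taking the real part, we find
\begin{align}
\epsilon^2\langle\psi,D_\parallel\psi\rangle&=4\epsilon^4\|B^{-1/2}D_\parallel\psi\|^2+2\epsilon^3\langle\psi,T\psi\rangle,\nonumber\\
T&=D_\perp B^{-1}D_\parallel+D_\parallel B^{-1}D_\perp .
\end{align}
The operator $T$ is independent of $b$. It is only of first order, because $\sigma_3$ anticommutes with $\sigma_1$ and $\sigma_2$. Hence $\|T\psi\|\le C\epsilon^{-2}\|\psi\|_1=C\epsilon^{-2}$, and
\be
b\,\frac{d\lambda}{db}\le-\tfrac14\min B+C\epsilon .
\ee
This is negative for large $b$. The case $B<0$ follows by reversing the orientation, which changes the signs of both $B$ and $H$. Equation (\ref{EQ:zero-modes}) is now a consequence of (\ref{EQ:main}).

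\section{Computing the spectral flow}
\label{APP:flow}

\subsection{A trace formula}

We begin with a smoothed count of crossings, of the kind used in \cite{getzler,taubes}. Fix a real, even, smooth function $\varphi$ that is supported in $[-1,1]$ and equals $1$ near zero. With the convention $\sgn0=1$, set
\be
F(\lambda)=\tfrac12\sgn(\lambda)\varphi(\lambda)^2,\qquad
\Phi(\lambda)={\bf 1}_{\lambda\ge0}-F(\lambda).
\ee
The function $\Phi$ is smooth. Its derivative is $\Phi'=\varphi\varphi_1$, where $\varphi_1=-\sgn(\lambda)\varphi'$ is smooth and compactly supported.

By (\ref{EQ:HF}), $|b\,d\lambda/db|\le C(1+|\lambda|)$, so only finitely many eigenvalue branches meet $[-1,1]$ in a bounded range of $b$. Summing the change of ${\bf 1}_{\lambda\ge0}=F+\Phi$ over these branches gives the exact formula
\be
N=\Big[\Tr F(D)\Big]_1^b-\int_1^b\Tr\big(\varphi(D)W\varphi_1(D)\big)\frac{db'}{b'} .
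\label{EQ:trace}
\ee

From now on, norms and delta functions on $\Sigma$ refer to the volume $b^4\vol$. Let $\delta_\alpha$, $\alpha=1,2$, be the delta function at a point $P$ times a basis spinor. The trace of a smoothing operator $T$ is then
\be
\Tr T=b^4\int_\Sigma\tau_P(T)\,\vol,\qquad \tau_P(T)=\sum_\alpha\langle\delta_\alpha,T\delta_\alpha\rangle .
\ee
We write $\tau$ for the same quantity at the origin of the model (\ref{EQ:D0}), with $B=B(P)$. The model frame and the model version of $W$ are
\begin{gather}
\hat E_1=\partial_x,\qquad\hat E_2=\partial_y+Bx\partial_z,\qquad\hat E_3=\partial_z,\nonumber\\
W_0=-i(\sigma_1\hat E_1+\sigma_2\hat E_2+2\sigma_3\hat E_3).
\end{gather}
We shall prove that, uniformly in $P$,
\begin{gather}
\tau(F(D_0))-\tfrac14\tau\big(\varphi(D_0)W_0\varphi_1(D_0)\big)=-\frac{SB^3}{4\pi^2},\label{EQ:I}\\
\tau_P\big(\varphi(D)W\varphi_1(D)\big)=\tau\big(\varphi(D_0)W_0\varphi_1(D_0)\big)+O(\epsilon^{1/2}),\label{EQ:II}\\
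\tau_P(F(D))=\tau(F(D_0))+O(\epsilon^{1/2}).\label{EQ:III}
\end{gather}
Substitution in (\ref{EQ:trace}) then gives Result 1. The factor $\frac14$ comes from $\int b'^3db'$.

\subsection{The Heisenberg model}

Take $B>0$. On spinors proportional to $e^{ik_yy\pm ipz}$, the operator $K=-i(\sigma_1\hat E_1+\sigma_2\hat E_2)$ satisfies
\be
K^2=-\partial_x^2+(k_y\pm Bpx)^2\pm Bp\,\sigma_3 .
\ee
The eigenvalues of $K^2$ are $2kBp$. They are double for $k\ge1$, while for $k=0$ there is one state, with $\sigma_3=\mp1$. Since $K$ anticommutes with $\sigma_3$, the operator $D_0=K\pm p\sigma_3-B/4$ has the eigenvalues (\ref{EQ:levels}). Integration over $k_y$ supplies the Landau degeneracy, so
\be
\tau(f(D_0))=\frac B{2\pi^2}\sum_{\rm branches}\int_0^\infty f(\lambda(p))\,p\,dp .
\label{EQ:tau}
\ee

Put $e=|\lambda+B/4|$. On a branch with index $k$ we have $p=\sqrt{k^2B^2+e^2}-kB$, and hence $p\,dp/de\le e^3/(k^2B^2+e^2)$. Comparing the sum over $k\ge1$ with an integral, we see that the density of states in (\ref{EQ:tau}) is at most
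\be
\frac{Be}{2\pi^2}+\frac{e^2}{4\pi}\le C(\lambda^2+B^2).
\label{EQ:dos}
\ee
The bound on the right also holds for $B<0$, and for $B=0$, where the density is $\lambda^2/2\pi^2$.

In each eigenspace of $K^2$ the matrix of $K$ is proportional to $\sqrt p$. The matrix of $W_0=K\pm2p\sigma_3$ is therefore $2p\,\partial_p$ of the matrix of $D_0$, and its expectation in an eigenstate is $2p\lambda'(p)$. The left side of (\ref{EQ:I}) becomes
\be
\frac B{2\pi^2}\sum_{\rm branches}\int_0^\infty\left\{pF(\lambda)-\tfrac12p^2\Phi'(\lambda)\lambda'(p)\right\}dp .
\ee
This converges absolutely, by (\ref{EQ:dos}) and $|p\lambda'|\le e$. Where $\lambda\ne0$ the integrand is the derivative of $\frac12p^2F(\lambda(p))$, a function that vanishes at both ends. Each integral is thus minus the jump of that function. Only the branches $\lambda_{k,+}$ have a jump, and its size is $\frac12B^2c_k^2$.

This proves (\ref{EQ:I}) for $B>0$. Both sides are odd in $B$. For $B=0$ the contributions of the two helicities cancel, and both sides vanish.

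\subsection{Comparison with the model}

In the rest of this appendix $\epsilon$ is small, and constants are independent of $\epsilon$, of $P$, and of the parameter $\nu$ introduced below. We use the method of nilpotent approximation \cite{RS}. Put $B_0=B(P)$.

Give the coordinates $\xi$ to the point reached from $P$ by flowing for time $\xi_3$ along $X_3$, then $\xi_2$ along $X_2$, and then $\xi_1$ along $X_1$. By compactness these charts have a uniform size and uniform bounds on all derivatives. Define $\hat X_1=\partial_1$, $\hat X_2=\partial_2+B_0\xi_1\partial_3$ and $\hat X_3=\partial_3$, and write
\be
X_j=\hat X_j+\sum_kr_{jk}\hat X_k .
\ee
By construction $r_{1k}=0$, the $r_{2k}$ vanish on $\xi_1=0$, and $r_{3k}(0)=0$. The third component of $[X_1,X_2]$ at $P$ is $B_0$, which forces $\partial_1r_{23}(0)=0$. Hence $r_{23}=O(|\xi_1||\xi|)$.

Now set $\xi=(\epsilon x,\epsilon y,\epsilon^2z)$. Then $E_1=\hat E_1$ and
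\begin{align}
E_2-\hat E_2&=r_{21}\hat E_1+r_{22}\hat E_2+\epsilon^{-1}r_{23}\hat E_3,\nonumber\\
E_3-\hat E_3&=\epsilon r_{31}\hat E_1+\epsilon r_{32}\hat E_2+r_{33}\hat E_3 .
\label{EQ:frames}
\end{align}
Introduce the weight $\rho=(1+x^4+y^4+z^2)^{1/4}$. By homogeneity, its $\hat E$-derivatives of order $n$ are $O(\rho^{1-n})$. Let $\chi$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ beyond $2$. We carry model spinors to $\Sigma$ by the map
\be
J\psi=\chi(\epsilon\rho^2)\,\psi ,
\ee
which satisfies $J\delta_\alpha=\delta_\alpha$.

On the support of the cutoff, $|\xi|\le C\epsilon\rho\le C\epsilon^{1/2}$. The coefficients in (\ref{EQ:frames}) are $O(\epsilon\rho)$ there, except for $\epsilon^{-1}r_{23}=O(\epsilon\rho|x|)$. Each $\hat E_j$ acting on a function of $\xi$ yields at least one factor of $\epsilon$, so all derivatives of these coefficients are $O(\epsilon\rho)$. The ratio of the two volume forms is $1+O(\epsilon\rho)$. It follows that the matrix relating the two frames, its inverse, and their derivatives are uniformly bounded.

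Let $V=DJ-JD_0$. Its first-order coefficients come from (\ref{EQ:frames}). Its zeroth-order coefficient comes from $B-B_0$, the derivative of the cutoff, and the zeroth-order terms of $\epsilon D_\perp+\epsilon^2D_\parallel$. All of these are $O(\epsilon\rho)$, together with their derivatives. We define the model norms $\|\cdot\|_s$ using $D_0$, and conclude that
\begin{gather}
\|V\psi\|\le C\epsilon\big(\|\rho\psi\|_1+\|\rho x\partial_z\psi\|\big),\label{EQ:V1}\\
\|V\psi\|_s\le C_s\epsilon\|\rho^2\psi\|_{s+1},\qquad\|J\psi\|_s\le C_s\|\psi\|_s,\label{EQ:V2}\\
|\langle J\psi,J\psi'\rangle-\langle\psi,\psi'\rangle|\le C\epsilon\|\rho^2\psi\|\,\|\psi'\| .\label{EQ:V3}
\end{gather}
For negative $s$, (\ref{EQ:V2}) follows by duality, since the adjoints of $V\rho^{-2}$ and $J$ obey the same coefficient bounds. The estimate (\ref{EQ:V2}) also holds with $WJ-JW_0$ in place of $V$.

\subsection{Smooth functions of the Hamiltonian}

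Let $f\in C_c^\infty({\mathbb R})$, and write $\delta$ for either $\delta_\alpha$. We claim that
\be
\|\rho^2f(D_0)\delta\|_1\le C,\qquad
\|f(D)\delta-Jf(D_0)\delta\|_1\le C\epsilon^{1/2}.
\label{EQ:smooth}
\ee
The argument uses the wave equation, as in \cite{CGT}.

Sobolev embedding gives $\|\delta\|_{-2}\le C$ in the model, and (\ref{EQ:V2}) gives the same on $\Sigma$. Thus $f(D_0)\delta$ and $f(D)\delta$ are bounded in every norm $\|\cdot\|_s$. The model metric is complete, so $D_0$ is essentially self-adjoint and $e^{itD_0}$ propagates supports with at most unit speed \cite{chernoff}. The gradient of $\rho$ is bounded, and therefore
\be
\|\rho^ne^{itD_0}\delta\|_{-2}\le C_n(1+|t|)^n .
\label{EQ:propagation}
\ee

Integrating against the Fourier transform of $f$ shows that $u=f(D_0)\delta$ satisfies $\|\rho^4u\|_{-2}\le C$. Hence $\|\rho^2u\|^2\le\|\rho^4u\|_{-2}\|u\|_2\le C$. The same argument for $\lambda f(\lambda)$ bounds $\|\rho^2D_0u\|$, and the first claim follows.

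For the second claim we use Duhamel's formula,
\be
e^{itD}\delta-Je^{itD_0}\delta=i\int_0^te^{i(t-t')D}\,Ve^{it'D_0}\delta\,dt' .
\ee
By (\ref{EQ:V2}) and (\ref{EQ:propagation}), its $\|\cdot\|_{-3}$ norm is at most $C\epsilon(1+|t|)^3$. The difference in (\ref{EQ:smooth}) is therefore $O(\epsilon)$ in $\|\cdot\|_{-3}$. It is also $O(1)$ in $\|\cdot\|_5$. The inequality $\|\psi\|_1^2\le\|\psi\|_{-3}\|\psi\|_5$ completes the proof of (\ref{EQ:smooth}).

Now put $u_0=\varphi(D_0)\delta$ and $u_1=\varphi_1(D_0)\delta$. Using (\ref{EQ:smooth}), (\ref{EQ:V2}) and (\ref{EQ:V3}) in turn, we see that the four numbers
\[
\langle\varphi(D)\delta,W\varphi_1(D)\delta\rangle,\quad
\langle Ju_0,WJu_1\rangle,\quad
\langle Ju_0,JW_0u_1\rangle,\quad
\langle u_0,W_0u_1\rangle
\]
differ by $O(\epsilon^{1/2})$. This proves (\ref{EQ:II}).

\subsection{The jump at the Fermi level}

Let $u=Ju_0$. By (\ref{EQ:smooth}), equation (\ref{EQ:III}) will follow from
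\be
\langle u,\sgn(D)u\rangle-\langle u_0,\sgn(D_0)u_0\rangle=O(\epsilon^{1/2}).
\label{EQ:sign}
\ee
There is no spectral gap, so we compare the resolvents
\be
G(\nu)=\langle u,(D-i\nu)^{-1}u\rangle,\qquad G_0(\nu)=\langle u_0,(D_0-i\nu)^{-1}u_0\rangle
\ee
close to the real axis. Put
\be
v=(D_0-i\nu)^{-1}u_0,\qquad\beta=|B_0|,\qquad m=(1+\beta/\nu)^{1/2},
\ee
and suppose first that $0<\nu\le1$.

\medskip\noindent{\bf Bounds in the model.}
We have $v=f(D_0)\delta$ with $f=\varphi/(\lambda-i\nu)$. The density bound (\ref{EQ:dos}) gives $\|v\|_1\le Cm$, and the same holds with $\bar f$ in place of $f$.

We also have $\|\partial_yv\|\le Cm$. Indeed $\partial_y$ commutes with $D_0$ and $\partial_y\delta=\hat E_2\delta$, so $\partial_yv=T\delta$ with $T=f(D_0)\hat E_2$. This is a convolution operator on the Heisenberg group (on abelian ${\mathbb R}^3$ if $B_0=0$). Group inversion preserves $dx\,dy\,dz$, so
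\be
\sum_\alpha\|T\delta_\alpha\|^2=\sum_\alpha\|T^*\delta_\alpha\|^2
=\sum_\alpha\|\hat E_2\bar f(D_0)\delta_\alpha\|^2\le Cm^2 .
\ee

Next, if $\psi\in L^2$ and $(D_0-i\nu)\psi=\psi'$, commuting $\rho^n$ through $D_0$ gives
\be
\|\rho^n\psi\|_1\le\nu^{-1}\big(\|\rho^n\psi'\|+C\|\rho^{n-1}\psi\|\big).
\label{EQ:weight}
\ee
To justify this, first use the bounded weight $\rho/(1+\gamma\rho)$ and then let $\gamma\to0$. We apply (\ref{EQ:weight}) to $v$ and to $\partial_yv$, noting that $\|\rho\,\partial_yu_0\|\le C\|\rho^2u_0\|_1\le C$. The results are
\be
\|\rho v\|_1+\|\rho\,\partial_yv\|\le Cm/\nu,\qquad\|\rho^2v\|_1\le Cm/\nu^2 .
\ee

The second bound gives $\nu\|\rho x\partial_zv\|\le Cm/\nu$. The first, with the identity $B_0x\partial_z=\hat E_2-\partial_y$, gives $\beta\|\rho x\partial_zv\|\le Cm/\nu$. This identity expresses the confinement of a Landau orbit near its guiding centre. We add the two inequalities and use $\nu+\beta=\nu m^2\le C$. Then (\ref{EQ:V1}) yields
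\be
\|Vv\|\le\frac{C\epsilon}{m\nu^2}.
\label{EQ:Vv}
\ee

\medskip\noindent{\bf Transfer to $\Sigma$.}
Define $\nu_0>0$ by $\nu_0^2(\nu_0+\beta)=\epsilon$, so that $\epsilon^{1/2}/C\le\nu_0\le1$. Since $(D-i\nu)Jv=u+Vv$, we have for $\nu_0\le\nu\le1$
\be
\|(D\pm i\nu)^{-1}u\|\le\|Jv\|+\frac{\|Vv\|}\nu\le Cm\left(1+\frac\epsilon{\nu^2(\nu+\beta)}\right)\le Cm .
\label{EQ:resolvent}
\ee
The two signs give the same norm because $D$ is self-adjoint. Moreover
\be
G-G_0=\langle Ju_0,Jv\rangle-\langle u_0,v\rangle-\langle(D+i\nu)^{-1}u,Vv\rangle .
\ee
Equations (\ref{EQ:V3}), (\ref{EQ:Vv}) and (\ref{EQ:resolvent}) now give
\be
|G-G_0|\le C\epsilon/\nu^2,\qquad\nu_0\le\nu\le1 .
\label{EQ:GG}
\ee

For $\nu\ge1$, inequality (\ref{EQ:weight}) holds without the factor $\nu^{-1}$, and the same steps give $|G-G_0|\le C\epsilon$. In addition $|{\rm Re}\,G|\le\|u\|\,\|Du\|/\nu^2\le C/\nu^2$, and likewise for $G_0$.

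\medskip\noindent{\bf Recovering the sign.}
We use a version of Pleijel's formula \cite{pleijel}. For all real $\lambda$,
\be
\left|\sgn\lambda-\frac2\pi\int_{\nu_0}^\infty\frac{\lambda\,d\nu}{\lambda^2+\nu^2}-\frac2\pi\frac{\nu_0\lambda}{\lambda^2+\nu_0^2}\right|\le\frac{2\nu_0^2}{\lambda^2+\nu_0^2}.
\label{EQ:pleijel}
\ee
To see this, put $\tan\zeta=\nu_0/|\lambda|$ with $0<\zeta\le\pi/2$. The left side is then $\frac4\pi\int_0^\zeta\sin^2t\,dt$, which is at most $2\sin^2\zeta$.

Integrate (\ref{EQ:pleijel}) against the spectral measures of $u$ and $u_0$. By (\ref{EQ:resolvent}) and $\|v\|\le Cm$, the right side contributes at most $C\nu_0^2m(\nu_0)^2=C\epsilon/\nu_0$. The term $\nu_0\,{\rm Re}(G-G_0)(\nu_0)$ has the same bound, by (\ref{EQ:GG}). The difference in (\ref{EQ:sign}) is therefore at most
\be
\frac{C\epsilon}{\nu_0}+C\int_{\nu_0}^1\frac{\epsilon\,d\nu}{\nu^2}+C\int_1^\infty\min(\epsilon,\nu^{-2})\,d\nu\le C\epsilon^{1/2}.
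\ee
This proves (\ref{EQ:III}), and with it Result 1.

\section{Weak fields}
\label{APP:weak}

\subsection{Hamiltonian and anomaly}

Use the symmetric coframe $e^a=\gamma_{aj}dx^j$, where $\gamma=(1+h)^{1/2}$, and multiply spinors by $(\det\gamma)^{1/2}$. On flat $L^2$, the Hamiltonian (\ref{EQ:H}) becomes $H=H_0+Y+M$, with
\be
H_0=-i\sigma_j\partial_j,\quad Y=-i\sigma_a(\gamma^{-1}-1)_{aj}\partial_j,\quad
M=\mu-\tfrac i2\sigma_a\partial_j(\gamma^{-1})_{aj}.
\ee
The formula for $\mu$ in (\ref{EQ:H}) can be written $\mu\,e^1\wedge e^2\wedge e^3=\frac14e^a\wedge de^a$. Hence
\be
\mu=\frac{\varepsilon_{jkl}\gamma_{aj}\partial_k\gamma_{al}}{4\det\gamma}=\frac{h\cdot\curl h}{16}+O(|h|^2|\nabla h|).
\label{EQ:mu}
\ee
The linear term of $\mu$ vanishes because $h$ is symmetric, and that of $\partial_j(\gamma^{-1})_{aj}$ vanishes because $h$ is transverse. For small $A_0$ we therefore have
\be
|M|\le C|h||\nabla h|,\qquad\|Y\psi\|\le C\sup|h|\,\|H_0\psi\|\le\tfrac14\|H_0\psi\| .
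\label{EQ:YM}
\ee
Symmetric first-order operators whose derivative terms obey this last bound are elliptic and form a convex set. By homotopy invariance, $N$ may be computed along any path in that set.

To first order in $h$ the connection is $w_a=-\frac12(\curl h)_{aj}dx^j$. Here we use the symmetry of $\curl h$, which holds for transverse traceless $h$. Inserting this in (\ref{EQ:CS}), along the path $th$ with $0\le t\le1$, gives (\ref{EQ:weakQ}).

\subsection{The sixth-order bound}

We count zero modes along a straight line of operators by turning them into eigenvalues of a single operator. This idea is used for gauge fields in \cite{elton}.

For any spin structure, the non-zero eigenvalues of $H_0$ have modulus at least $\pi/L$. There is thus no spectral flow from $H_0$ to the invertible operator $H_*=H_0+\pi/2L$, and $\|H_0\psi\|\le2\|H_*\psi\|$. For every $\Lambda>0$, the operator $H_*$ has at most $CL^3\Lambda^3$ eigenvalues in $[-\Lambda,\Lambda]$.

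Put $M_*=M-\pi/2L$ and follow the path $H_*+t(Y+M_*)$, $0\le t\le1$. If $\psi$ is a zero mode at $t$, then $H_*\psi$ is an eigenvector of $T=(Y+M_*)H_*^{-1}$ with eigenvalue $-1/t$. Let $\mathcal K$ be the span of finitely many of these eigenspaces, and let $n=\dim\mathcal K$. Since $|N|$ is at most the total number of zero modes on the path, it suffices to bound $n$.

Choose an orthonormal basis $f_j$ of $\mathcal K$, and put $\psi_j=H_*^{-1}f_j$ and $\varrho=\sum_j|\psi_j|^2$. The eigenvalues of $T|_{\mathcal K}$ have modulus at least one, so its Hilbert-Schmidt norm is at least $\sqrt n$. As $\|YH_*^{-1}\|\le\frac12$, the triangle and H\"older inequalities give
\be
\frac n4\le\sum_j\|M_*\psi_j\|^2\le\|M_*\|_{L^3}^2\,\|\varrho\|_{L^3}.
\label{EQ:HS}
\ee

We estimate $\varrho$ by Rumin's method \cite{rumin}. Split $\psi_j=\psi_j^{\le}+\psi_j^{>}$ according to whether $|H_*|\le\Lambda$ or $|H_*|>\Lambda$. The eigenfunctions of $H_*$ are plane waves, so Bessel's inequality gives
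\be
\sum_j|\psi_j^{\le}(x)|^2\le L^{-3}\sum_{|\lambda|\le\Lambda}\lambda^{-2}\le C_1\Lambda .
\ee
It follows that $\sum_j|\psi_j^{>}(x)|^2\ge\varrho(x)/4$ whenever $\Lambda\le\varrho(x)/4C_1$. Therefore
\be
n=\sum_j\|H_*\psi_j\|^2=\int d^3x\int_0^\infty2\Lambda\sum_j|\psi_j^{>}(x)|^2\,d\Lambda\ge\frac1{64C_1^2}\int\varrho^3\,d^3x .
\ee
Combining this with (\ref{EQ:HS}) gives $n\le C\|M_*\|_{L^3}^3$. The constant $\pi/2L$ has $L^3$ norm $\pi/2$, so (\ref{EQ:bound}) follows from (\ref{EQ:YM}).

\subsection{Periodic waves}

Let $h=Af$, and follow the path $H_t=H_0+t(Y+M)$. It conserves the Bloch momentum ${\bf k}\in[-\pi,\pi)^3$, which lies on a lattice of spacing $2\pi/L$. By (\ref{EQ:YM}),
\be
\big|\,\|H_t\psi\|-\|H_0\psi\|\,\big|\le\tfrac14\|H_0\psi\|+CA^2\|\psi\| .
\ee
Hence there is a constant $C_2$ such that no crossing occurs for $|{\bf k}|>C_2A^2$.

For $|{\bf k}|\le C_2A^2$, the operator $H_0$ has the two eigenvalues $\pm|{\bf k}|$, and all its other eigenvalues have modulus at least $\pi$. By the min-max principle for $H_t^2$, when $A$ is small each $H_t$ has two eigenvalues of size $O(A^2)$ and no others in $[-2,2]$. Only these two can cross zero, so we need only locate them at $t=1$.

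The average of $M$ is the scalar $\bar\mu=\langle\mu\rangle$. Let $Z$ be the periodic matrix function with zero average that solves $H_0Z=\bar\mu-M$. Both $Z$ and its gradient are $O(A^2)$. Take orthonormal constant spinors with $\sigma_jk_j\,s_\pm=\pm|{\bf k}|s_\pm$, and set
\be
\psi_\pm=e^{i{\bf k}\cdot{\bf x}}(1+Z)s_\pm .
\ee
On the unit cell these are orthonormal up to $O(A^2)$. Since $\nabla\psi_\pm=O(A^2)$ we have $Y\psi_\pm=O(A^3)$, and direct substitution gives
\be
H\psi_\pm=(\bar\mu\pm|{\bf k}|)\psi_\pm+O(A^3).
\ee
Because of the gap, $\psi_\pm$ lie within $O(A^3)$ of the two-dimensional low-energy subspace. Projecting them onto it and orthonormalizing, we find that the matrix of $H$ there is ${\rm diag}(\bar\mu+|{\bf k}|,\bar\mu-|{\bf k}|)+O(A^3)$. The two eigenvalues are thus $\bar\mu\pm|{\bf k}|+O(A^3)$.

A sector therefore contributes $\sgn\bar\mu$ to $N$ if $0<|{\bf k}|<|\bar\mu|-CA^3$, and nothing if $|{\bf k}|>|\bar\mu|+CA^3$. Any other sector contributes at most $2$ in modulus. The lattice spacing is $O(A^3)$ because $L\ge A^{-3}$, so counting lattice points gives
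\be
\frac N{L^3}=\frac1{(2\pi)^3}\,\frac{4\pi}3\,\bar\mu^3+O(A^7).
\ee
With (\ref{EQ:mu}) this is (\ref{EQ:weakN}).

\end{document}
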